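\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sfl}{\omega_{\rm sf}}

\title{The Opening of the Gap in HTSC under Paramagnon Feedback:\\ Exact Results}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We analyze how the feedback of pairing on the spin fluctuations changes the
d-wave energy gap, using the self-consistent Eliashberg equations of the
spin-fermion model. For every coupling and every magnetic correlation length we
prove that the feedback leaves $T_c$ unchanged and enlarges the gap at all
Matsubara frequencies and all $0<T<T_c$. It steepens the opening of the gap by
a factor which is largest at the magnetic instability, in the sense of
two-sided bounds, and tends to one on the overdoped side. It never makes the
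opening discontinuous. If the paramagnons are also weakly or moderately
pair-breaking, the last statement is reversed, and close to the magnetic
instability the gap opens with a jump.
\end{abstract}

\section{INTRODUCTION}

The size of the energy gap and the way it opens below $T_c$ are two of the few
quantities which distinguish an electronic pairing mechanism from a phononic
one. Raman spectra of Bi$_2$Sr$_2$CaCu$_2$O$_{8+\delta}$ gave
$2\Delta_{max}/k_BT_c=8.7\pm0.3$ in an underdoped and $8.2\pm0.4$ in an
overdoped crystal, with a faster opening in the former \cite{Hoffmann}.
Hoffmann et al.\ ascribed this to a feedback: the gap removes the damping of
the paramagnons, and this in turn strengthens the pairing. The support for this
picture has come from numerical solutions at selected parameters
\cite{Pao,ACS,HC}. Rigorous results on the nonlinear Eliashberg equations have
appeared only recently, and they assume a pairing kernel which does not depend
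on the gap \cite{Rens}.

A kernel which responds to the gap poses two new problems. First, it adds a
concave contribution to the free energy, so that the convexity argument of
ref.~\cite{Rens} does not apply and a first order transition becomes possible.
Second, a larger kernel increases the mass renormalization as well as the
pairing, so it need not give a larger gap. We solve both problems for the
two-dimensional spin-fermion model and find the conditions under which the
feedback steepens the opening of the gap and under which it produces a jump.

\section{RESULTS AND DISCUSSION}

\paragraph{The model.}
We set $\hbar=k_B=1$ and use the hot-spot equations of refs.~\cite{ACS,HC} for
the self-energy, the d-wave pairing vertex and the spin polarization
(eq.~(2) of ref.~\cite{HC}). Their parameters are the coupling energy
$\bar\omega>0$ and the spin fluctuation energy $\sfl\propto\xi^{-2}$. Doping is
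modelled by increasing $\sfl$ at fixed $\bar\omega$, and $\sfl=0$ is the
antiferromagnetic instability. Following ref.~\cite{YA} we write the gap at
$\omega_n=\pi T(2n+1)$, $n\ge0$, as $\Delta_n=\omega_n\tan\theta_n$, and put
$\Theta_n=\theta_n$, $\Theta_{-n-1}=\pi-\theta_n$. With
$a^2=\bar\omega/4\pi T$ and $\kappa=\sfl/\pi T$ the equations read
\begin{gather}
(2n+1)\sin\theta_n=\sum_{m\ge1}\lambda_mJ_m(n),\qquad
J_m(n)=\sin(\Theta_{n-m}-\Theta_n)-\sin(\Theta_n-\Theta_{n+m}),\label{gap}\\
\lambda_m=\frac{a}{\sqrt{\kappa+P_m}},\qquad
P_m=\sum_{n\in\Z}\bigl[1-\cos(\Theta_n-\Theta_{n+m})\bigr].\label{fb}
\end{gather}
In the normal state $P_m=2m$, which is the Landau damping. The \emph{frozen}
theory omits the feedback and uses $\lambda_m^0=a/\sqrt{\kappa+2m}$ at all
temperatures.

Since $\partial P_m/\partial\theta_n=-2J_m(n)$, eqs.~(\ref{gap}) and (\ref{fb})
are the stationarity conditions of
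\begin{equation}
F=\sum_{n\ge0}(2n+1)(1-\cos\theta_n)+a\sum_{m\ge1}(Y_m-Y_m^0),\label{F}
\end{equation}
where $Y_m=\sqrt{\kappa+P_m}$ and $Y_m^0=\sqrt{\kappa+2m}$. The second sum is
the logarithm of the inverse paramagnon propagator, integrated over the
momentum along the Fermi line. We take $F$ as the free energy of the model.

We consider profiles $\theta_n\in[-\pi,\pi]$ for which the first sum is finite.
(A frequency dependent phase of the gap could only increase each $P_m$.) An
\emph{equilibrium state} is a minimizer of $F$. A profile is \emph{ordered} if
$\pi/2\ge\theta_0\ge\theta_1\ge\dots\ge0$. By a \emph{solution} we mean a
nonzero ordered profile obeying eqs.~(\ref{gap}) and (\ref{fb}), and by a
\emph{frozen solution} one obeying eq.~(\ref{gap}) with $\lambda_m^0$.

For a non-increasing kernel choose any $\lambda_0\ge\lambda_1$, and let
$K^\pm_{nl}=\lambda_{|n-l|}\pm\lambda_{n+l+1}\ge0$ for $n,l\ge0$.
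Then eq.~(\ref{gap}) is equivalent to
\begin{equation}
\tan\theta_n=\frac{\Phi_n}{S_n},\qquad
\Phi_n=\sum_lK^+_{nl}\sin\theta_l,\qquad
S_n=2n+1+\sum_lK^-_{nl}\cos\theta_l,\label{tan}
\end{equation}
and $\sum_lK^-_{nl}=D_n\equiv\lambda_0+2\sum_{m=1}^n\lambda_m$.

We shall use the variable $f_n=2\sin(\theta_n/2)$ and the norm
$\|f\|^2=\sum_{n\ge0}(2n+1)f_n^2$, with scalar product $(\cdot,\cdot)$.
The sequences $\theta$ and $f$ are extended to $n<0$ by
$\theta_{-n-1}=\theta_n$, and $C_m[f]=\sum_{n\in\Z}f_nf_{n+m}$. The addition
theorems give the exact decomposition $P_m-2m=R_m+W_m$, where
\begin{align}
R_m&=\sum_{n\ge0}(f_n-f_{n+m})^2-\frac12\sum_{j=0}^{m-1}(f_j+f_{j'})^2
=2\sum_{n\ge m}f_n^2-C_m[f],\label{R}\\
W_m&=\sum_{n\in\Z}f_nf_{n+m}\Bigl[1-\cos\frac{\theta_n\mp\theta_{n+m}}2\Bigr].\label{W}
\end{align}
Here and below $j'=m-1-j$, and the upper sign applies when $\omega_n$ and
$\omega_{n+m}$ have the same sign. The quadratic part of $F$ is
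\begin{equation}
Q[f]=\tfrac12\|f\|^2+\tfrac12\sum_m\lambda_m^0R_m
=\tfrac12\Bigl[\|f\|^2+\sum_nD_nf_n^2-\sum_{n,l}K^+_{nl}f_nf_l\Bigr]
\equiv\tfrac12\bigl(f,(1-A)f\bigr),\label{Q}
\end{equation}
with $D_n$ and $K^+$ built from $\lambda^0_m$. For any kernel
$\lambda_m=O(m^{-1/2})$ we have $D_n=O(\sqrt n)$ and
$\sum_{n,l}(K^+_{nl})^2/[(2n+1)(2l+1)]<\infty$. Hence $A$ is compact, and the
series (\ref{F}) converges absolutely. Also $P_m>0$ and $P_m-2m\to0$, so the
kernel (\ref{fb}) is $O(m^{-1/2})$. Compactness and
$-\sum_m\lambda^0_mR_m\le a\sum_m(2m)^{-1/2}C_m[|f|]$ show that for each $T_1>0$
there is an $M$ with
\begin{equation}
Q[f]\ge\tfrac14\|f\|^2-M\sum_{n\ge0}f_n^2
\qquad\text{for all }T\ge T_1,\ \sfl\ge0.\label{coer}
\end{equation}

\paragraph{The order of the transition.}
We first show that only ordered profiles matter.

\begin{lemma}\label{order}
Up to the overall sign, every equilibrium state is ordered.
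\end{lemma}

\begin{proof}
Let $\theta^*$ be obtained by reflecting each angle into $[0,\pi/2]$ and
sorting. With $z_n=\cos\Theta_n$ and $x_n=\sin\Theta_n$ we have
$P_m=Z_m+C_0[x]-C_m[x]$, where $Z_m=\frac12\sum_n(z_n-z_{n+m})^2$.

The term $Z_m$ is the integral over $-1<s<s'<1$ of the number of pairs
$(z_n,z_{n+m})$ with one member below $s$ and the other above $s'$. Let $N$ be
the number of $z_n$ in $[s,s']$. It is the same for $\theta$ and $\theta^*$.
Since $z_n\to\pm1$ for $n\to\pm\infty$, each residue class modulo $m$ without a
member in $[s,s']$ contains such a pair. The number of pairs is therefore at
least $(m-N)_+$, with equality for $\theta^*$. Thus
$Z_m(\theta)\ge Z_m(\theta^*)$, and the latter is non-decreasing in $m$.

Gabriel's theorem \cite{HLP} states that for $x\ge0$ and a symmetric weight
$c\ge0$ with maximum $c_0$, the sum $\sum c_{n-l}x_nx_l$ is largest when $c$ is
arranged symmetrically decreasing and $x$ is arranged in decreasing order on
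the sites $0,-1,1,-2,\dots$. We apply it to $|x|$ and to the indicator function
of $\{0,\pm m_1,\dots,\pm m_k\}$. For any distinct $m_1,\dots,m_k\ge1$ this
gives
\begin{equation}
\sum_{i=1}^kP_{m_i}(\theta)\ge\sum_{m=1}^kP_m(\theta^*).\label{maj}
\end{equation}
Now sort $P_1(\theta),\dots,P_L(\theta)$ as $p_1\le\dots\le p_L$, and let
$V(P)=\sqrt{\kappa+P}$. Concavity gives
$V(p_i)-V(P_i(\theta^*))\ge V'(p_i)[p_i-P_i(\theta^*)]$. The $V'(p_i)$ are
positive and non-increasing, so by (\ref{maj}) and partial summation the sum
over $i\le L$ is non-negative.

Hence the second sum in (\ref{F}) does not increase under $\theta\to\theta^*$.
The first sum decreases strictly unless $\cos\theta_n=\cos\theta^*_n$ for all
$n$. In that case two sines of opposite sign would make some $P_m$ larger than
for $\theta^*$, and none smaller.
\end{proof}

The linear problem is the same with and without feedback, and we recall its
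properties \cite{BR}. The largest eigenvalue $\mu(T)$ of $A$ is at least
$\lambda_1^0$, as the trial vector $f_n=\delta_{n0}$ shows. Since $K^+>0$, it is
simple and has a positive eigenvector. This vector is non-increasing, because
sorting lowers $\|f\|$ and, by (\ref{R}) and Gabriel's theorem, does not raise
$\sum_m\lambda_m^0R_m$. For a non-increasing $f\ge0$, eq.~(\ref{R}) gives
\begin{equation}
R_m\le-\sum_jf_jf_{j'}.\label{Rneg}
\end{equation}
As each $\lambda^0_m$ decreases with $T$ and with $\sfl$, first order
perturbation theory shows that $\mu$ does too, with $\mu'(T)<0$. Clearly
$\mu\to0$ for $T\to\infty$. The trial vectors $f_n=1/(2n+1)$, $n<N$, in
(\ref{Rneg}) give $\mu\to\infty$ for $T\to0$. We define $T_c$ by $\mu(T_c)=1$.

The following inequality controls the concave part of $F$. It is the reason for
using $f$ in place of $\sin\theta$.

\begin{lemma}\label{key}
For an ordered profile $P_m$ is non-decreasing in $m$, and
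$2m\cos^2\theta_0\le P_m\le2m$. If all angles lie in $(0,\pi/2)$, then
$P_m<2m$. Moreover
\begin{equation}
G_m\equiv2Y_m^0(Y_m-Y_m^0)-R_m\ge0,\qquad
G_1\ge\tfrac14f_0^2\sum_{n\ge0}(f_n-f_{n+1})^2.\label{G}
\end{equation}
\end{lemma}

\begin{proof}
The differences $\Theta_n-\Theta_{n+m}$ lie in $[0,\pi]$ and grow with $m$,
which proves the first statement. We split $P_m=\sum_{j=0}^{m-1}p_j$ and
$R_m=\sum_{j=0}^{m-1}r_j$ into residue classes modulo $m$. The class of $j$
passes from positive to negative frequencies between the angles $\theta_j$ and
$\theta_{j'}$. Let $\sigma=(\theta_j+\theta_{j'})/2$ and
$\rho=|\theta_j-\theta_{j'}|/2\le\sigma$. Then
\[
p_j=2\cos^2\sigma+E,\qquad E=e_j+e_{j'},\qquad
e_j=\sum_{k\ge0}\bigl[1-\cos(\theta_{j+km}-\theta_{j+km+m})\bigr].
\]
This gives the lower bound on $P_m$. The function $1-\cos$ is superadditive on
$[0,\pi/2]$, so $e_j\le1-\cos\theta_j$. Therefore
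$p_j\le2+2\cos\sigma(\cos\sigma-\cos\rho)\le2$, strictly if both angles lie in
$(0,\pi/2)$.

We may assume $j\le j'$. Since $\theta_{j+m}\le\theta_{j'}$, the first term of
$e_j$ gives $E\ge2\sin^2\rho$. With $p_j\le2$ and $\cos\sigma\le\cos\rho$ we
find
\begin{align*}
\sqrt{2p_j}-2\cos\sigma&=\frac{2E}{\sqrt{2p_j}+2\cos\sigma}
\ge\frac E2+\frac{E(1-\cos\sigma)}{2(1+\cos\sigma)}\\
&\ge\frac E2+(1-\cos\sigma)(1-\cos\rho).
\end{align*}
(The result is trivial if $p_j=0$.) On the other hand, each term of (\ref{W}) is
non-negative, so $\frac12(f_n-f_l)^2\le1-\cos(\theta_n-\theta_l)$. Together with
$\frac14(f_j+f_{j'})^2=(1-\cos\sigma)(1+\cos\rho)$ this yields
\[
2+\frac{r_j}2\le2\cos\sigma+\frac E2+(1-\cos\sigma)(1-\cos\rho).
\]
Hence $\sqrt{2p_j}\ge2+r_j/2$. By the Schwarz inequality
\[
Y_m^0Y_m\ge\kappa+\sum_j\sqrt{2p_j}\ge(Y_m^0)^2+R_m/2,
\]
that is $G_m\ge0$. For $m=1$ we have $\rho=0$ and $\sigma=\theta_0$. Stopping
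the chain of inequalities one step earlier gives
$G_1\ge E(1-\cos\theta_0)/2$, which implies the last bound.
\end{proof}

In particular the kernel of a solution is non-increasing, and eq.~(\ref{tan})
shows that all its angles lie in $(0,\pi/2)$.

\begin{theorem}\label{cont}
Let $\sfl\ge0$. For $T\ge T_c$ there is no solution, stable or metastable, and
the normal state is the only equilibrium state. For $T<T_c$ equilibrium states
exist, and up to sign they are solutions. As $T\uparrow T_c$, all solutions obey
$\|f\|^2=O(T_c-T)$. Thus the transition is continuous and occurs at the $T_c$ of
the frozen theory.
\end{theorem}

\begin{proof}
By the definition of $G_m$,
\begin{equation}
F=Q[f]+\tfrac12\sum_m\lambda_m^0G_m.\label{FQ}
\end{equation}
For $T\ge T_c$ this is positive on every nonzero ordered profile.

For any $T$, eqs.~(\ref{coer}) and (\ref{FQ}) and $f_n^2\le2$ show that an
ordered minimizing sequence is bounded in norm. Ordered profiles obey
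$f_n\le\|f\|/(n+1)$, and so
$|P_m-2m|\le C_m[f]=O(\|f\|^2m^{-1}\ln(m+1))$. Along a pointwise convergent
subsequence the second sum in (\ref{F}) converges by dominated convergence, and
Fatou's lemma applies to the first. So a minimizer exists. For $T<T_c$ it is
nonzero, because $Q$ takes negative values, and it is stationary.

Now take any solution, multiply eq.~(\ref{gap}) by $2\tan(\theta_n/2)$ and sum
over $n$. The double sum converges absolutely, since
$|J_m(n)|\le\theta_{n-m}+\theta_{n+m}$. The result is
$\|f\|^2+\frac12\sum_m\lambda_m\mathcal DP_m=0$, with
$\mathcal D=\sum_nf_n\,\partial/\partial f_n$. The bracket in (\ref{W}) has the
form $1-cc'\mp ss'$, where $c,s$ and $c',s'$ are the cosines and sines of the
two half angles. We have
\[
\mathcal D(1-cc'\mp ss')=\frac{c'}c+\frac c{c'}-2cc'\mp2ss'\ge2(1-cc'\mp ss').
\]
Hence $\mathcal DP_m\ge2R_m+4W_m$. From $W_m=(Y_m-Y_m^0)^2+G_m$ we get
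$R_m+2W_m=2Y_m(Y_m-Y_m^0)+G_m$, and therefore
\[
0\ge\|f\|^2+\sum_m\lambda_m(R_m+2W_m)=2F+\sum_m\lambda_mG_m .
\]
Every solution thus has $F<0$, which is impossible for $T\ge T_c$.

By (\ref{FQ}) a solution also obeys
\begin{equation}
\lambda_1^0G_1\le-2Q[f]\le(\mu-1)\|f\|^2.\label{small}
\end{equation}
The same holds for a frozen solution, by the same summation and $W_m\ge G_m$.
The eigenvalue $\mu$ is simple and isolated, and $Q[f]\le0$. So for
$T\uparrow T_c$ the vector $f/\|f\|$ converges in norm to the normalized zero
mode at $T_c$. Then (\ref{G}) gives $G_1\ge\text{const}\cdot\|f\|^4$, and
(\ref{small}) gives $\|f\|^2=O(\mu-1)$.
\end{proof}

\paragraph{The magnitude of the gap.}
By lemma~\ref{key} the feedback increases every $\lambda_m$. This raises both
$\Phi_n$ and $S_n$ in eq.~(\ref{tan}), and the net effect has the sign of
$J_m(n)$. We show that it is always in favor of pairing.

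\begin{theorem}\label{larger}
Let $\sfl\ge0$ and $0<T<T_c$. There is exactly one frozen solution, with gap
$\Delta_n^0$, and every solution with feedback satisfies
\[
\Delta_n(T)>\Delta_n^0(T)\qquad\text{for all }n\ge0.
\]
Since $T_c$ is the same, the feedback strictly increases $2\Delta_n(T)/k_BT_c$.
\end{theorem}

The existence and uniqueness of the frozen solution are known \cite{Rens}, and
follow again below. We need two lemmas. In both we allow a pairing field
$h\ge0$, which replaces $\Phi_n$ by $h+\Phi_n$ in eq.~(\ref{tan}). For a given
non-increasing kernel $0\le\lambda_m=O(m^{-1/2})$ define
\[
\Psi_n(\theta)=\frac{S_n}{\cos\theta_n}-\frac{h+\Phi_n}{\sin\theta_n}
=\frac{(2n+1)\sin\theta_n-h\cos\theta_n-\sum_m\lambda_mJ_m(n)}
{\sin\theta_n\cos\theta_n}.
\]
The first lemma adapts the argument of Brezis and Oswald \cite{BO}.

\begin{lemma}\label{comp}
Let $\theta$ and $\theta'$ have angles in $(0,\pi/2)$ which tend to zero.
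Suppose that $\Phi_n/\sin\theta_n=O(n+1)$ for both, and that
$\sum_n(2n+1)|\sin^2\theta_n'-\sin^2\theta_n|<\infty$. If
$\Psi_n(\theta')\le0\le\Psi_n(\theta)$ for all $n$, then $\theta'_n\le\theta_n$
for all $n$.
\end{lemma}

\begin{proof}
Let $x_n,z_n$ be the sine and cosine of $\theta_n$, and $q_nx_n$, $y_nz_n$ those
of $\theta'_n$. With $H(q)=(q-1/q)_+$ we have
\[
w_n\equiv(\sin^2\theta_n'-\sin^2\theta_n)_+=x_n^2q_nH(q_n)=z_n^2y_nH(1/y_n).
\]
The sum $\sum_nw_n[\Psi_n(\theta')-\Psi_n(\theta)]$ is non-positive. By the
hypotheses its double series converge absolutely and may be symmetrized. It then
equals
\begin{align*}
&\sum_nw_n\Bigl[\frac{2n+1}{z_n}\Bigl(\frac1{y_n}-1\Bigr)
+\frac h{x_n}\Bigl(1-\frac1{q_n}\Bigr)\Bigr]
+\frac12\sum_{n,l}K^+_{nl}x_nx_l(q_n-q_l)\bigl[H(q_n)-H(q_l)\bigr]\\
&\qquad+\frac12\sum_{n,l}K^-_{nl}z_nz_l(y_l-y_n)\bigl[H(1/y_n)-H(1/y_l)\bigr].
\end{align*}
Since $H$ is non-decreasing, all three sums are non-negative. The first is
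positive unless all $w_n$ vanish.
\end{proof}

With $h=0$ this proves that there is at most one frozen solution.

\begin{lemma}\label{convex}
For $T<T_c$ a frozen solution $\theta^0$ exists, and it has $J_m(n)\ge0$ for all
$m\ge1$ and $n\ge0$.
\end{lemma}

\begin{proof}
Let $s_n=\Theta_{n-1}-\Theta_n$, so that $s_{-n}=s_n$. We call a profile which
tends to zero \emph{convex} if $s_n\ge s_{n+1}$ for all $n\ge0$. Put
$u_m=\Theta_{n-m}-\Theta_n$ and $v_m=\Theta_n-\Theta_{n+m}$. For a convex
profile and $n\ge0$ we have $0\le v_m\le u_m$ and $u_m+v_m\le\pi$. Hence
\begin{equation}
J_m(n)=\sin u_m-\sin v_m\ge0,\qquad\cos v_m-\cos u_m\ge0.\label{uv}
\end{equation}
We construct a convex frozen solution by continuation.

(i) Fix $h>0$. For $0\le\tau\le1$ take $\lambda_m=\tau(\lambda_m^0-h)_+$,
$m\ge1$, and $\lambda_0=2\lambda_1-\lambda_2$. This kernel has finite range and
is non-increasing and convex in $m\ge0$. The map
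$\theta_n\mapsto\arctan[(h+\Phi_n)/S_n]$ preserves order on $[0,\pi/2]$, so
iteration from zero gives a fixed point. Any fixed point lies between two
positive multiples of $1/(n+1)$.

With $\hat\theta_n=\arctan[h/(2n+1)]$ the equation reads
\[
\sqrt{(2n+1)^2+h^2}\,\sin(\theta_n-\hat\theta_n)=\sum_m\lambda_mJ_m(n),
\]
and $|J_m(n)|\le|\theta_{n-m}+\theta_{n+m}-2\theta_n|$ for $n\ge m$. The second
differences of $\hat\theta$ are $O(n^{-3})$. Inserting $\theta_n=O(n^{-1})$ and
iterating three times we get $\theta_n-\hat\theta_n=O(n^{-4})$, uniformly in
$\tau$. By lemma~\ref{comp} the fixed point is unique, and by compactness each
$\theta_n$ is continuous in $\tau$. Also $s_n-s_{n+1}=hn^{-3}+O(n^{-4})$ is
positive for $n\ge N$, with $N$ independent of $\tau$.

(ii) If the fixed point is convex, then $s_n>s_{n+1}$ for all $n\ge0$. To see
this, consider
\[
\zeta_n=2n+1+ih+\sum_{l\in\Z}\lambda_{|n-l|}e^{i\Theta_l}
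=|\zeta_n|e^{i\Theta_n}.
\]
We take the imaginary part of
$e^{-i\Theta_n}(\zeta_{n+1}+\zeta_{n-1}-2\zeta_n)$ and the real part of
$e^{-i\Theta_n}(\zeta_{n+1}-\zeta_{n-1})$:
\begin{align*}
|\zeta_{n-1}|\sin s_n-|\zeta_{n+1}|\sin s_{n+1}
&=\sum_{m\ge1}(\lambda_{m+1}+\lambda_{m-1}-2\lambda_m)J_m(n),\\
|\zeta_{n+1}|\cos s_{n+1}-|\zeta_{n-1}|\cos s_n
&=4\cos\theta_n+\sum_{m\ge1}(\lambda_{m-1}-\lambda_{m+1})(\cos v_m-\cos u_m).
\end{align*}
By (\ref{uv}) the first line is non-negative and the second is positive. We have
$0<s_{n+1}<\pi/2$, because the profile is positive, convex and tends to zero. So
$s_n=s_{n+1}$ would give both $|\zeta_{n-1}|\ge|\zeta_{n+1}|$ and
$|\zeta_{n+1}|>|\zeta_{n-1}|$.

The set of $\tau$ with a convex fixed point is therefore open as well as closed.
It contains $\tau=0$, where $s_n=\int_{2n-1}^{2n+1}h\,dt/(h^2+t^2)$. Hence it
contains $\tau=1$.

(iii) Let $\tau=1$ and $h\to0$. With $X=\sup_n(h+\Phi_n)$ we have
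$\sin\theta_l\le[X/(2l+1)]^{3/4}$. This gives
$X\le h+\text{const}\cdot X^{3/4}$, so $X$ stays bounded. A subsequence
converges pointwise to a convex profile with $\theta_n=O(1/n)$. By dominated
convergence it obeys the frozen equation. Then $\Phi_n=O(n^{-1/2}\ln n)$, so its
norm is finite.

It remains to exclude the limit zero. For $h>0$ we have
$|\zeta_n|\sin\theta_n\ge\Phi_n$. By the Schwarz inequality this implies
$\sum_{n,l}K^+_{nl}f_nf_l\le\sum_n|\zeta_n|f_n^2$ for all finitely supported
$f$. If the limit were zero, then $|\zeta_n|\to2n+1+D_n$. This would give
$Q\ge0$, contrary to $T<T_c$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{larger}]
Let $\theta$ be a solution with feedback. By lemma~\ref{key} its kernel is
non-increasing, and $\lambda_m^0<\lambda_m\le\lambda_m^0/\cos\theta_0$. We form
$\Psi_n$ with this kernel and $h=0$. Then $\Psi_n(\theta)=0$, while
\[
\sin\theta_n^0\cos\theta_n^0\,\Psi_n(\theta^0)
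=-\sum_m(\lambda_m-\lambda_m^0)J_m(n)\Big|_{\theta^0}<0 .
\]
Indeed the $J_m(n)$ are non-negative by lemma~\ref{convex}, and by
eq.~(\ref{gap}) they do not all vanish. The growth condition of
lemma~\ref{comp} follows from eq.~(\ref{tan}) and the upper bound on
$\lambda_m$. Hence $\theta^0\le\theta$. Finally, $\Psi_n$ is non-increasing in
each $\theta_l$ with $l\ne n$. So $\theta_n^0=\theta_n$ would imply
$\Psi_n(\theta^0)\ge\Psi_n(\theta)=0$.
\end{proof}

\paragraph{The temperature dependence and its variation with doping.}
Let $\varphi$ be the zero mode of $Q$ at $T_c$, with $\varphi_0=1$. At $T_c$
define
\begin{equation}
b=\sum_m\frac{\lambda_m^0}{16}\sum_{n\in\Z}\varphi_n\varphi_{n+m}
(\varphi_n\mp\varphi_{n+m})^2,\qquad
d=\sum_m\frac{\lambda_m^0R_m[\varphi]^2}{8(\kappa+2m)},\label{bd}
\end{equation}
and
\[
\eta=\frac db,\qquad\Lambda=\lambda_1^0,\qquad
\nu=\frac{2\pi T_c}{\sfl+2\pi T_c}.
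\]

\begin{theorem}\label{slope}
We have $0<\eta<1$. For $T\uparrow T_c$ the ratio $\Delta_0^2/(T_c-T)$ has a
positive limit, which is the same for all solutions. This limit exceeds the one
of the frozen theory by the factor $1/(1-\eta)$, and
\begin{equation}
\tfrac18\Lambda\nu\le\eta\le\pi^2(1+\Lambda)^4\Lambda\nu,\qquad\Lambda\le1.
\label{eta}
\end{equation}
At fixed $\bar\omega$ the product $\Lambda\nu$ decreases strictly with $\sfl$ and
tends to zero.
\end{theorem}

\begin{proof}
Let $\partial_v$ be the derivative with respect to $f$ in the direction $v$. A
solution obeys
\[
\bigl(v,(1-A)f\bigr)+\tfrac12\sum_m\lambda_m^0\,\partial_vW_m
+\tfrac12\sum_m(\lambda_m-\lambda_m^0)\,\partial_vP_m=0 .
\]
By theorem~\ref{cont}, $\|f\|$ is small near $T_c$. From (\ref{R}) and (\ref{W}),
\begin{gather*}
|\partial_vW_m|\le\text{const}\cdot f_0^2\sum_{n\in\Z}
\bigl(f_n|v_{n+m}|+|v_n|f_{n+m}\bigr),\qquad
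|\partial_vP_m|\le\text{const}\cdot\|f\|\,\|v\|,\\
\lambda_m-\lambda_m^0=-\frac{\lambda_m^0R_m}{2(\kappa+2m)}+O(\|f\|^4m^{-3/2}),
\qquad R_m=O(\|f\|^2).
\end{gather*}
Both sums are thus $O(\|f\|^3\|v\|)$. So the component of $f$ orthogonal to the
leading eigenvector of $A$ is $O(\|f\|^3)$. Taking $v=f$ we obtain
\[
(\mu-1)\|f\|^2=4\bigl(b[f]-d[f]\bigr)+O(\|f\|^6),
\]
where $b[f]$ and $d[f]$ are the expressions (\ref{bd}) with $f$ in place of
$\varphi$. They are continuous in norm, and $f/f_0\to\varphi$. The bound
$\|f\|^2=O(\mu-1)$ now forces $b>d$. Since $\Delta_0\simeq\pi Tf_0$,
\[
\lim_{T\uparrow T_c}\frac{\Delta_0^2}{T_c-T}
=\frac{\pi^2T_c^2\,|\mu'(T_c)|\,\|\varphi\|^2}{4(b-d)} .
\]
For the frozen solution the same calculation applies with $d$ omitted.

To prove (\ref{eta}), note that $\Lambda\le\mu=1$, and choose
$\lambda_0=\Lambda$. The zero mode obeys
$(2n+1+D_n)\varphi_n=\sum_{l\in\Z}\lambda^0_{|n-l|}\varphi_l$. By the
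rearrangement inequality the right side is largest at $n=0$, where it equals
$1+\Lambda$. Hence $\varphi_n\le(1+\Lambda)/(2n+1)$. The same equation converts
$b$ into
\[
b=\tfrac18\sum_n(2n+1)\varphi_n^4
+\tfrac1{16}\sum_{n,l}K^-_{nl}(\varphi_n^2-\varphi_l^2)^2 .
\]
With $\sum_{l>n}K^-_{nl}\le(2n+1)\Lambda$ this gives
\[
\tfrac18\le b\le\tfrac14\Bigl[1+16\sum_{n\ge1}(2n+1)^{-3}\Bigr]<\tfrac12 .
\]
By (\ref{Rneg}), $R_1\le-1$, and so $d\ge\Lambda\nu/16$.

For the upper bound, $\varphi_{j+m}\le\varphi_{j'}$ gives
$r_j\ge-2\varphi_j\varphi_{j'}$, as in the proof of lemma~\ref{key}. Thus
\[
|R_m|\le2\sum_j\varphi_j\varphi_{j'}
\le\frac{2(1+\Lambda)^2}m\sum_{j<m}\frac1{2j+1}.
\]
Hardy's inequality \cite{HLP} yields $\sum_mR_m^2\le2\pi^2(1+\Lambda)^4$. Hence
$d\le\pi^2(1+\Lambda)^4\Lambda\nu/8$, and (\ref{eta}) follows.

Finally, $T_c$ and therefore $\nu$ decrease with $\sfl$. At $T_c$ we have
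$\lambda_m^0=\Lambda[1+(m-1)\nu]^{-1/2}$. By (\ref{Rneg}) the condition $\mu=1$
then makes $\Lambda$ an increasing function of $\nu$. The limit follows from
$\Lambda^2\le\bar\omega/4\sfl$.
\end{proof}

Up to a bounded factor, the strength $\eta$ of the feedback is therefore the
effective coupling $\Lambda$ times $2\pi T_c/(\sfl+2\pi T_c)$.

\paragraph{Pair-breaking paramagnons.}
In eq.~(\ref{gap}) all scattering connects regions in which the gap has opposite
signs, and static fluctuations drop out. Scattering between regions of equal sign
breaks pairs. In the manner of ref.~\cite{MSV} we describe it by a factor $g<1$
in the anomalous channel. For $\sfl>0$ and $m\ge0$ we replace $P_m$ by
$P_m^g=P_m+(1-g)C_m[\sin\theta]$, with $P_0=0$. The free energy $F_g$ is
(\ref{F}) with this replacement, plus the static term
$\frac a2[(\kappa+P_0^g)^{1/2}-\kappa^{1/2}]$. Its stationary points obey
$\tan\theta_n=g\Phi_n/S_n$, with $\lambda_m=a(\kappa+P_m^g)^{-1/2}$ for all
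$m\ge0$. Let
\[
g_c=\frac4{2B(\frac14,\frac12)+B(\frac14,\frac14)}\approx0.223,
\]
where $B$ is the beta function. This is the known threshold for pairing at $T=0$
and $\sfl=0$ \cite{Wang}.

\begin{theorem}\label{jump}
Fix $\bar\omega$ and $g_c<g<1$. As $\sfl\to0$, the highest temperature at which
the normal state is linearly unstable tends to zero. Nevertheless there are
$T_1,\Delta_1,\omega_1>0$ such that for all $0<\sfl\le\omega_1$ the equilibrium
state at $T_1$ is superconducting, and every superconducting equilibrium state at
$T\ge T_1$ has $|\Delta_0|\ge\Delta_1$. The gap therefore opens with a jump of at
least $\Delta_1$, at a temperature between $T_1$ and the $T_c$ of the case $g=1$.
\end{theorem}

\begin{proof}
We have $P_m^g=Z_m+C_0[x]-gC_m[x]$, so the proof of lemma~\ref{order} is
unchanged. On ordered profiles $F_g\ge F$. Hence equilibrium states exist as
before, and they are normal for $T\ge T_c$.

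For $f\ge0$ the quadratic part of $F_g$ is at least
$Q[f]+\frac12(1-g)(\bar\omega/4\sfl)^{1/2}\sum_nf_n^2$. It does not increase
under $f\to|f|$. By (\ref{coer}) it is positive above any fixed temperature once
$\sfl$ is small. This proves the first statement.

Next we construct a profile with $F_g<0$. Let $u(t)=t^{-3/4}$ for $1\le t\le L$,
and $u=0$ otherwise. Since
$\int_0^\infty[|1-t|^{-1/2}+(1+t)^{-1/2}]\,t^{-3/4}dt=4/g_c$, we have
\begin{align*}
I&\equiv\int4\sqrt t\,u^2dt
-g\iint\bigl[|t-t'|^{-1/2}+(t+t')^{-1/2}\bigr]u(t)u(t')\,dt\,dt'\\
&=\bigl[4-4g/g_c+o(1)\bigr]\ln L .
\end{align*}
We fix $L$ such that $I<0$, and put
$\sin\theta_n=\epsilon\,u((n+\frac12)/N)$. Write $F_g=\frac12\|f\|^2+aU$, where
$U$ depends on $T$ only through $\kappa$.

At $\kappa=0$ we bound each square root with $m\ge1$ by its tangent at $P=2m$,
and use $1-\cos\theta_n\cos\theta_l\le2-\cos\theta_n-\cos\theta_l$. With $D_n$
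and $K^+$ built from $(2m)^{-1/2}$ and $\lambda_0=\lambda_1$, this gives
\begin{align*}
U&\le\tfrac12\sqrt{P_0^g}+\sum_nD_n(1-\cos\theta_n)
-\frac g2\sum_{n,l}K^+_{nl}\sin\theta_n\sin\theta_l\\
&=O(\epsilon N^{1/2})+2^{-3/2}\epsilon^2N^{3/2}\bigl[I+O(\epsilon^2)+o(1)\bigr]
\qquad(N\to\infty).
\end{align*}
This is negative for small $\epsilon$ and large $N$. For such a fixed profile $U$
has finitely many nonzero terms, so $U\le-c<0$ on an interval
$0\le\kappa\le\kappa_1$. We choose $T_1$ so low that $ac>\frac12\|f\|^2$, and
$\omega_1\le\pi T_1\kappa_1$. Then $\min F_g<0$ at $T_1$.

Finally, let $\theta\ne0$ be ordered, with $F_g\le0$ at some $T\ge T_1$. Then $T$
is below the $T_c$ for $g=1$ and $\sfl=0$, so $a\ge a_0>0$ uniformly. Put
$y=\sum_{n\ge0}\sin^2\theta_n$. Then $P_0^g=2(1-g)y$ and
$\sum_{n\ge0}f_n^2\le2y$. From (\ref{FQ}) and (\ref{coer}),
\[
0\ge F_g\ge\tfrac14\|f\|^2-2My+\frac{a_0(1-g)\,y}{2\sqrt{\kappa+2(1-g)y}} .
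\]
It follows that $\kappa+2(1-g)y\ge[a_0(1-g)/4M]^2$. After reducing $\omega_1$ if
necessary, this gives $y\ge y_1>0$ with $y_1$ independent of $T$ and $\sfl$. It
also follows that $\sum_n(2n+1)\sin^2\theta_n\le8My$. So the terms with $n<8M$
carry at least half of $y$, and $\sin^2\theta_0\ge y_1/(16M+2)$. Since
$\Delta_0\ge\pi T_1\sin\theta_0$, the theorem is proved.
\end{proof}

\paragraph{Comparison with earlier work.}
The enhancement and the rapid opening of the gap were found numerically in
ref.~\cite{Pao}. Theorems~\ref{larger} and \ref{slope} establish them for all
parameters of the hot-spot model. That spin fluctuation feedback lowers the
quartic Landau coefficient is familiar from $^3$He \cite{BSA}.
Theorem~\ref{cont} shows that in this model it can never change the sign of that
coefficient, and that no first order transition intervenes at a larger amplitude.

For a fixed kernel, continuity and uniqueness were proved in ref.~\cite{Rens} and
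in the concurrent work quoted there. Monotonicity in the kernel was known for
$T_c$ \cite{BR}. Theorem~\ref{larger} concerns the nonlinear gap below $T_c$, for
which lemma~\ref{convex} is the new ingredient.

The mechanism behind theorem~\ref{jump}, in which the gap removes its own thermal
pair-breaking, was proposed by Chubukov et al.\ for triplet pairing near a
ferromagnetic instability \cite{CFHM}. We have proved it for the singlet model
above. Together with theorem~\ref{cont} this separates two effects which are
combined in the interpretation of ref.~\cite{Hoffmann}. A larger and more rapidly
opening gap requires no pair-breaking at all, whereas a jump does.

The results have the following limits. They are exact statements about the
momentum independent equations (\ref{gap}) and (\ref{fb}) and their extension to
$g<1$. These equations assume d-wave symmetry, omit vertex corrections and phase
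fluctuations, and treat $\sfl$ as independent of temperature. Our gap is taken on
the Matsubara axis. The B$_{1g}$ Raman peak lies on the real axis and is shifted
by final state interactions \cite{CDK}, and we do not derive the measured values
8.2 and 8.7. We have not proved that the solution with feedback is unique. The
monotonic dependence on doping is proved for the bounds (\ref{eta}), not for
$\eta$ itself.

In conclusion, in the spin-fermion model the paramagnon feedback increases the
gap and steepens its onset at an unchanged $T_c$ for every coupling. The
steepening disappears far from the antiferromagnet, in agreement with the trend
in Bi$_2$Sr$_2$CaCu$_2$O$_{8+\delta}$. The transition remains continuous up to
the magnetic instability if the paramagnons only bind pairs. It becomes
discontinuous before that point if they also break pairs, with $g_c<g<1$.

\begin{thebibliography}{99}

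\bibitem{Hoffmann} A.~Hoffmann, P.~Lemmens, L.~Winkeler, and G.~G\"untherodt,
\emph{The Pairing Mechanism in HTSC investigated by Electronic Raman
Scattering}, arXiv preprint (October 1994).

\bibitem{Pao} C.H.~Pao and N.E.~Bickers, {\it Phys.\ Rev.\ Lett.}\ {\bf72}, 1870
(1994); P.~Monthoux and D.J.~Scalapino, {\it Phys.\ Rev.\ Lett.}\ {\bf72}, 1874
(1994).

\bibitem{ACS} Ar.~Abanov, A.V.~Chubukov, and J.~Schmalian,
arXiv:cond-mat/0010403; {\it Adv.\ Phys.}\ {\bf52}, 119 (2003).

\bibitem{HC} R.~Haslinger and A.V.~Chubukov, \emph{Condensation energy in
strongly coupled superconductors}, arXiv:cond-mat/0209600.

\bibitem{Rens} D.~Rens, \emph{Hidden convexity of the Eliashberg condensation
energy: existence, uniqueness and continuity of the superconducting state},
arXiv:2611.21773, and references therein.

\bibitem{YA} E.A.~Yuzbashyan and B.L.~Altshuler, {\it Phys.\ Rev.\ B} {\bf106},
014512 (2022).

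\bibitem{HLP} G.H.~Hardy, J.E.~Littlewood, and G.~P\'olya, \emph{Inequalities}
(Cambridge University Press, 1952), theorems 374 (Gabriel) and 326 (Hardy).

\bibitem{BR} G.~Bergmann and D.~Rainer, {\it Z.\ Phys.}\ {\bf263}, 59 (1973);
D.~Rens, arXiv:2611.20496, and the preprint of Kondratev discussed there.

\bibitem{BO} H.~Brezis and L.~Oswald, {\it Nonlinear Anal.}\ {\bf10}, 55 (1986).

\bibitem{MSV} A.J.~Millis, S.~Sachdev, and C.M.~Varma, {\it Phys.\ Rev.\ B}
{\bf37}, 4975 (1988).

\bibitem{Wang} Y.~Wang, Ar.~Abanov, B.L.~Altshuler, E.A.~Yuzbashyan, and
A.V.~Chubukov, {\it Phys.\ Rev.\ Lett.}\ {\bf117}, 157001 (2016); Ar.~Abanov and
A.V.~Chubukov, arXiv:2004.13220. In their notation $g_c=1/N_{cr}$ at
$\gamma=1/2$.

\bibitem{BSA} W.F.~Brinkman, J.W.~Serene, and P.W.~Anderson,
{\it Phys.\ Rev.\ A} {\bf10}, 2386 (1974).

\bibitem{CFHM} A.V.~Chubukov, A.M.~Finkel'stein, R.~Haslinger, and D.K.~Morr,
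{\it Phys.\ Rev.\ Lett.}\ {\bf90}, 077002 (2003), arXiv:cond-mat/0210653.

\bibitem{CDK} A.V.~Chubukov, T.P.~Devereaux, and M.V.~Klein,
{\it Phys.\ Rev.\ B} {\bf73}, 094512 (2006).

\end{thebibliography}
\end{document}
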